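# A short proof of the modal FGH theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurahashi extended the Friedman–Goldfarb–Harrington theorem to all nontrifling modal formulas by modifying Solovay's construction. We prove his theorem, with the same hypothesis and the same bound, from one elementary lemma that glues arithmetical interpretations along a Rosser witness comparison. The proof uses no Solovay function, no truth lemma, and no modal or arithmetical completeness theorem. The same method gives short proofs of Kurahashi's companion results and of both of Solovay's completeness theorems.

## 1. Introduction

Let $T$ be a consistent c.e. extension of $\mathsf{PA}$, not necessarily sound. Let $\mathrm{Pr}_T(x)=\exists y\,\mathrm{Proof}_T(x,y)$ be its usual provability predicate. For a sentence $\varphi$, write $\Box\varphi$ for $\mathrm{Pr}_T(\ulcorner\varphi\urcorner)$. The iterated consistency statement $\mathrm{Con}_T^k$ is, up to provable equivalence, $\neg\Box^k\bot$.

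An *interpretation* $f$ assigns arithmetical sentences to propositional variables. It extends to modal formulas by commuting with the connectives and with $\Box$.

Let $\mathbf{GL}_\omega$ be the closure under modus ponens of the Gödel–Löb logic $\mathbf{GL}$ together with all formulas $\neg\Box^k\bot$. A modal formula $A$ is *nontrifling* if $\mathbf{GL}_\omega\nvdash\Box\Box A\to\Box A$. Let $c(A)$ be the number of subformulas of $A$ of the form $\Box B$.

**Theorem** (Kurahashi [5, Theorem 3.14]). *If $A$ is nontrifling and $\sigma$ is a $\Sigma_1$ sentence, there is an interpretation $f$ such that*

$$
\begin{aligned}
&\text{(a)}\quad \mathsf{PA}\vdash\sigma\to f(\Box A),\\
&\text{(b)}\quad \mathsf{PA}+\mathrm{Con}_T^{c(A)+1}\vdash f(\Box A)\to\sigma .
\end{aligned}
$$

The case $A=p$ is the Friedman–Goldfarb–Harrington (FGH) theorem; see [10] for its history.

### Previous work

The only earlier proof I know is Kurahashi's. It obtains two Kripke models from the theory of $\mathbf{GL}$ and its extensions, merges them, and defines a modified Solovay function on the result. It then needs a seven-part lemma about this function and its limit, and two truth lemmas. Much of their verification is referred to Solovay's proof [9]. Kurahashi asks whether a modal version of his propositional substitution lemma can be proved, noting that this would substantially simplify the argument [5, Problem 3.24].

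There are several alternative proofs of Solovay's own theorem.

- De Jongh, Jumelet and Montagna [3] replace the recursion theorem by the diagonal lemma and witness comparisons.
- Pakhomov [6] assigns explicit, mutually exclusive $\Sigma_1$ sentences to the immediate successors of each node. His verification uses a formalized theorem on injecting inconsistencies into models.
- Becker and Sierra Miranda [1] carry out Solovay's construction on a failed proof search.

Each of these embeds a finite structure in arithmetic and proves a truth lemma for it.

### What is new

The contribution is the proof. Lemma 1 says that, when the premises $S_i$ are $\Sigma_1$, provable instances of the implications $S_i\to C$ can be glued into a provable instance of $\bigvee_i S_i\to C$. One application reduces the theorem to the cases $\sigma=\bot$ and $\sigma=\top$. A short induction, using the same lemma and Löb's axiom, settles both cases. Thus Solovay's construction is removed from the argument, and no result of [5] or [9] is assumed. The whole proof is Section 3.

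Several ingredients are borrowed. Witness comparison is due to Rosser [7], and its use for representability goes back to Shepherdson [8]. Kurahashi already compares $\sigma$ with $f(\Box A)$, and he uses definition by cases for box-free formulas [5, Lemma 2.4]. The types in Section 3.2 and the choice of their successors come from the usual modal completeness proof for $\mathbf{GL}$ [2]. The use of a type satisfying reflection comes from Solovay's second theorem. Building a solution by repeated case distinctions is reminiscent of Ghilardi's construction of modal unifiers [4].

## 2. Conventions

The bare symbol $\vdash$ means provability in $\mathsf{PA}$. We write $\Sigma_1$ sentences with a single existential quantifier. The empty conjunction is $\top$ and the empty disjunction is $\bot$. We use the following textbook facts [2].

- The derivability conditions, Löb's theorem, and provable $\Sigma_1$-completeness: $\vdash\rho\to\Box\rho$ whenever $\rho$ is $\mathsf{PA}$-equivalent to a $\Sigma_1$ sentence.
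- The diagonal lemma for finitely many sentences simultaneously.
- $\mathbf{GL}\vdash\Box B\to\Box\Box B$. Hence $\mathbf{GL}\vdash\Box^m\bot\to\Box^n\bot$ for $m\le n$, and $\mathbf{GL}$ is closed under the rule

$$
\text{from }\ G\wedge\Box G\to B\ \text{ infer }\ \Box G\to\Box B. \tag{R}
$$

It is convenient to let auxiliary modal formulas contain arithmetical sentences as constants, which every interpretation leaves unchanged.

Say that $f$ **solves** $B$ if $\vdash fB$, and that $B$ is **solvable** if some $f$ solves it. The formulas solved by a fixed $f$ include the theorems of $\mathbf{GL}$ and are closed under modus ponens and necessitation. To reason *under $f$* is to use these closure properties.

## 3. The proof

### 3.1. Gluing

**Lemma 1.** *Let $S=S_1\vee\dots\vee S_k$, where $k\ge0$ and each $S_i$ is a formula $\Box E$ or a $\Sigma_1$ sentence. If each $S_i\to C$ is solvable, then so is $S\to C$. Moreover, if $P$ is a consistent conjunction of variables and negated variables, the solution can be chosen to solve $\neg S\to P$ as well.*

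*Proof.* Let $g_i$ solve $S_i\to C$ for $1\le i\le k$. Let $g_0$ solve $P$, using the values $\top$ and $\bot$. We shall choose sentences $\rho_1,\dots,\rho_k$ and put

$$
\rho_0=\neg(\rho_1\vee\dots\vee\rho_k),\qquad
fp=\bigvee_{i=0}^k(\rho_i\wedge g_ip).
$$

Each $fS_i$ has the form $\exists x\,W_i(x)$ with $W_i$ primitive recursive. If $S_i$ is a constant, $W_i$ is fixed. If $S_i=\Box E$, then $W_i(x)$ is $\mathrm{Proof}_T(\ulcorner fE\urcorner,x)$, and the code of $fE$ is a primitive recursive function of the codes of $\rho_1,\dots,\rho_k$. So the diagonal lemma lets us choose these sentences with

$$
\vdash\ \rho_i\leftrightarrow\exists x\Big(W_i(x)\wedge\bigwedge_{1\le j<i}\neg W_j(x)\wedge\forall y<x\bigwedge_{1\le j\le k}\neg W_j(y)\Big).
$$

In words, $f$ copies $g_i$ if $fS_i$ is the first disjunct to get a witness, and copies $g_0$ if none does.

By the least number principle, $\mathsf{PA}$ proves that exactly one of $\rho_0,\dots,\rho_k$ holds, that $\rho_0\leftrightarrow\neg fS$, and that $\rho_i\to fS_i$ for $i\ge1$. In particular $\vdash\rho_i\to(fp\leftrightarrow g_ip)$ for every $i$. The case $i=0$ shows that $f$ solves $\neg S\to P$.

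For $i\ge1$ we have, for every formula $B$,

$$
\vdash\rho_i\to(fB\leftrightarrow g_iB).
$$

This follows by induction on $B$. In the step for $\Box$, the derivability conditions give $\vdash\Box\rho_i\to(\Box fB\leftrightarrow\Box g_iB)$, and $\Sigma_1$-completeness gives $\vdash\rho_i\to\Box\rho_i$.

Take $B$ to be $S_i\to C$. Since $\vdash g_iB$ and $\vdash\rho_i\to fS_i$, we get $\vdash\rho_i\to fC$ for each $i\ge1$. Hence $\vdash fS\to fC$. ∎

### 3.2. Types

In this subsection and the next, "consistent" and "implies" refer to $\mathbf{GL}$ unless we are reasoning under an interpretation.

Fix a modal formula $F$ without arithmetical constants. A **type over $F$** is a consistent conjunction formed by choosing, for each variable and each subformula $\Box D$ of $F$, either that formula or its negation. By propositional logic, every Boolean combination of subformulas of $F$ is equivalent to the disjunction of the types that imply it.

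For a type $t$, define the following.

- $P_t$ is the conjunction of its variables and negated variables.
- $G_t$ is the conjunction of all $D$ such that $\Box D$ is a conjunct of $t$.
- $N_t$ is the disjunction of all $\Box E$ such that $\neg\Box E$ is a conjunct of $t$.
- $n_t$ is the number of these disjuncts, and $H_t=G_t\wedge\Box^{n_t}\bot$.

Thus $t$ is equivalent to $P_t\wedge\Box G_t\wedge\neg N_t$.

Call a type $u$ a **successor** of $t$ if it implies $G_t\wedge\Box G_t$. Then every conjunct $\Box D$ of $t$ is a conjunct of $u$. So $G_u$ implies $G_t$, and either $n_u<n_t$ or $G_u=G_t$.

**Lemma 2.** *For every type $t$, some interpretation solves both*

$$
\Box G_t\to H_t\vee t \tag{1}
$$

*and*

$$
\Box\neg t\to\Box H_t. \tag{2}
$$

*Proof.* We use strong induction on $n_t$. We first show that $\Box E\to H_t$ is solvable for each disjunct $\Box E$ of $N_t$. This is vacuous if $n_t=0$.

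The formula $G_t\wedge\Box G_t\wedge\Box E\wedge\neg E$ is consistent. Otherwise (R) gives $\Box G_t\to\Box(\Box E\to E)$, and Löb's axiom gives $\Box G_t\to\Box E$, contradicting the consistency of $t$.

So some successor $u$ of $t$ implies $\Box E\wedge\neg E$. It has the additional conjunct $\Box E$, so $n_u<n_t$. Under the interpretation that the induction hypothesis gives for $u$,

$$
\Box E\ \Rightarrow\ \Box\neg u
\ \overset{(2)}{\Rightarrow}\ \Box G_u\wedge\Box^{n_u+1}\bot
\ \overset{(1)}{\Rightarrow}\ (H_u\vee u)\wedge\Box^{n_t}\bot
\ \Rightarrow\ H_t .
$$

The last step holds because both $H_u$ and $u$ imply $G_t$.

Lemma 1 now gives an $f$ that solves $N_t\to H_t$ and $\neg N_t\to P_t$. Under $f$, the formula $\Box G_t\wedge\neg H_t$ yields $\neg N_t$, hence $P_t$, hence $t$. This proves (1).

Since $\Box H_t$ implies $\Box G_t$, (1) gives $\neg t\to(\Box H_t\to H_t)$. Necessitation and Löb's axiom give (2). ∎

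### 3.3. Proof of the theorem

Let $A$ be nontrifling, put $c=c(A)$, and use types over $\Box A$. Every type $t$ with the conjunct $\Box A$ has $n_t\le c$.

**Step 1: $\Box A\to\Box^{c+1}\bot$ is solvable.**

If $\mathbf{GL}$ proved $\Box A\to A$, it would prove $\Box\Box A\to\Box A$. So some type $t$ implies $\Box A\wedge\neg A$. Under its interpretation from Lemma 2,

$$
\Box A\ \Rightarrow\ \Box\neg t\ \overset{(2)}{\Rightarrow}\ \Box^{n_t+1}\bot\ \Rightarrow\ \Box^{c+1}\bot .
$$

**Step 2: $\Box A$ is solvable.**

It suffices to find a type $t$ that has the conjunct $\Box A$ and implies $G_t$. For such a type, (1) gives $\Box G_t\to G_t$. Necessitation and Löb's axiom then give $\Box G_t$, and hence $\Box A$.

Suppose there is no such type. We show by induction on $n_t$ that each type $t$ with the conjunct $\Box A$ implies $\Box^{n_t+1}\bot$. Any successor $u$ of $t$ has the conjunct $\Box A$, so it does not imply $G_u$. It does imply $G_t$, so $n_u<n_t$. By induction $u$ implies $\Box^{n_t}\bot$. Thus $G_t\wedge\Box G_t$, being equivalent to the disjunction of the successors of $t$, implies $\Box^{n_t}\bot$. By (R), $t$ implies $\Box^{n_t+1}\bot$.

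It follows that $\mathbf{GL}\vdash\Box A\to\Box^{c+1}\bot$, and so $\mathbf{GL}\vdash\Box\Box A\to\Box^{c+2}\bot$. Then $\mathbf{GL}_\omega\vdash\neg\Box\Box A$, which is impossible because $A$ is nontrifling.

**Step 3: gluing the two solutions.**

Put

$$
C=\Box A\wedge(\sigma\vee\Box^{c+1}\bot).
$$

By Step 2, $\sigma\to C$ is solvable. By Step 1, $\Box A\to C$ is solvable. Lemma 1 gives an $f$ with

$$
\vdash\ \sigma\vee f(\Box A)\ \to\ f(\Box A)\wedge(\sigma\vee\Box^{c+1}\bot).
$$

This yields both (a) and (b). ∎

## 4. The companion results

Nothing in this section is needed for the theorem. It shows that the method also covers the other main constructions of [5].

### 4.1. Parameters

*The theorem holds for a $\Sigma_1$ formula $\sigma(v)$, with $f$ taking formulas in $v$ as values and with (a) and (b) universally quantified* [5, Theorem 3.19].

Read $\Box\varphi(v)$ as $\mathrm{Pr}_T(\ulcorner\varphi(\dot v)\urcorner)$. The diagonal lemma, the derivability conditions and provable $\Sigma_1$-completeness all hold with a free variable. So the proof of Lemma 1 applies verbatim, with formulas $\rho_i(v)$. Use this version in Step 3, leaving Steps 1 and 2 unchanged.

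If $\mathrm{Con}_T^{c(A)+1}$ is true, it follows that $T\vdash(fA)(\bar n)$ exactly when $\sigma(\bar n)$ is true. So every c.e. set is weakly represented in $T$ by an instance of $A$ [5, Theorem 3.20].

### 4.2. Finite height

*Let $K=\Box^{s+1}\bot\wedge\neg\Box^s\bot$. If $K\wedge\Box A$ and $K\wedge\neg\Box A$ are both $\mathbf{GL}$-consistent, then $K\to(\sigma\leftrightarrow\Box A)$ is solvable for every $\Sigma_1$ sentence $\sigma$* [5, Theorem 3.21].

*Proof.* Let $t$ be any type over $K\wedge\Box A$ that implies $K$. Then $\Box^s\bot$ implies $\neg t$ and is a conjunct of $G_t$. Under the interpretation from Lemma 2,

$$
\Box^{s+1}\bot\ \Rightarrow\ \Box\neg t\ \Rightarrow\ \Box G_t\ \Rightarrow\ H_t\vee t\ \Rightarrow\ \Box^s\bot\vee t .
$$

So $K\to t$ is solvable. By the hypothesis, both $K\to\Box A$ and $K\to\neg\Box A$ are therefore solvable. Apply Lemma 1 with $S=\sigma\vee\Box A$ and $C=(K\to\sigma\wedge\Box A)$. ∎

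A parameter can be added as in Section 4.1.

### 4.3. Box-free formulas with prescribed arguments

*Let $A(\vec p,\vec q)$ be box-free, and suppose it takes both truth values however the truth values of $\vec q$ are fixed. For all sentences $\vec\psi$ and every $\Sigma_1$ sentence $\sigma$, there are sentences $\vec\varphi$ with $\mathsf{PA}+\mathrm{Con}_T\vdash\sigma\leftrightarrow\Box A(\vec\varphi,\vec\psi)$* [5, Theorem 2.6, $1\Rightarrow2$].

*Proof.* Let $A'=A(\vec p,\vec\psi)$. Both $A'$ and $\neg A'$ are solvable, by interpreting $\vec p$ as suitable Boolean combinations of $\vec\psi$. So $\Box A'$ and $\Box A'\to\Box\bot$ are solvable. Apply Step 3 with $c=0$. ∎

### 4.4. Rosser predicates

A *proof predicate* is a primitive recursive formula $\mathrm{Prf}(x,y)$ for which $\mathsf{PA}$ proves that $\mathrm{Pr}_T(x)\leftrightarrow\exists y\,\mathrm{Prf}(x,y)$ and that each $y$ proves at most one $x$. As in [5], assume that $\mathrm{Proof}_T$ is a proof predicate under which, provably, every theorem has arbitrarily large proofs.

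*Let $\sigma_0,\sigma_1$ be $\Sigma_1$ sentences with $\vdash\neg(\sigma_0\wedge\sigma_1)$ and $\vdash\Box\bot\to\sigma_0\vee\sigma_1$. There are a proof predicate $\mathrm{Prf}$ and sentences $\varphi_0$ and $\varphi_1=\neg\varphi_0$ such that, for $i=0,1$,*

$$
\vdash\ \sigma_i\leftrightarrow\exists y\big(\mathrm{Prf}(\ulcorner\varphi_i\urcorner,y)\wedge\forall z<y\,\neg\mathrm{Prf}(\ulcorner\varphi_{1-i}\urcorner,z)\big).
$$

This is the nontrivial direction of [5, Theorem 4.2].

*Proof.* Apply Lemma 1 with

$$
S=\sigma_0\vee\sigma_1\vee\Box p\vee\Box\neg p,\qquad
C=(\sigma_0\wedge\Box p)\vee(\sigma_1\wedge\Box\neg p).
$$

The four implications are solved by $p=\top,\bot,\bot,\top$ respectively. Let $f$ solve $S\to C$ and put $\varphi_0=fp$.

Call $y$ *good* if, for some $i$, it is a $T$-proof of $\varphi_i$ and $\sigma_i$ has a witness at most $y$. Obtain $\mathrm{Prf}$ from $\mathrm{Proof}_T$ by discarding each proof $y$ of $\varphi_0$ or $\varphi_1$ for which no $z\le y$ is good.

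Reason in $\mathsf{PA}$. If any of $\sigma_0,\sigma_1,\Box\varphi_0,\Box\varphi_1$ holds, then $fC$ holds, so a good number exists. As theorems have arbitrarily large proofs, no theorem is lost, and $\mathrm{Prf}$ is a proof predicate.

A proof of $\varphi_0$ or $\varphi_1$ survives exactly when a good number exists, and the least surviving proof is the least good number. If that number proves $\varphi_i$, then $\sigma_i$ holds. Conversely, if $\sigma_i$ holds, then the number exists. It cannot prove $\varphi_{1-i}$, because $\sigma_{1-i}$ fails. ∎

### 4.5. Solovay's theorems

Both completeness theorems of [9] follow from Lemma 2. Let $T$ be sound.

If $\mathbf{GL}\nvdash B$, take a type $t$ over $B$ that implies $\neg B$, with its interpretation $f$. By (2), $\vdash\Box fB\to\Box^{n_t+1}\bot$. Hence $T\nvdash fB$.

Suppose further that $B$ does not follow by modus ponens from $\mathbf{GL}$ and the formulas $\Box D\to D$. Then $t$ can be chosen to imply $\Box D\to D$ for every subformula $\Box D$ of $B$, so that $t$ implies $G_t$. As in Step 2, $f$ solves $\Box G_t$. By (1), $\vdash\Box^{n_t}\bot\vee\neg fB$. Hence $fB$ is false.
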